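\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\vol}{Vol}
\newcommand{\R}{\mathbb R}
\newcommand{\hyp}{\mathbb H}

\numberwithin{equation}{section}

\begin{document}

\title{Hilbert volume and hyperbolic simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Adeboye, Bray and Constantine proved that the Hilbert volume of a closed strictly convex projective manifold carrying a hyperbolic metric is at least a dimensional constant times its hyperbolic volume. We give an elementary proof, which covers the manifold by hyperbolic simplices and counts them. The constant is explicit, strict convexity is not needed, and surfaces are included. A refinement of the count recovers their theorem that small entropy forces large volume.
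\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An open set $\Omega\subset\R\mathrm P^n$ is \emph{properly convex} if it is convex and bounded in some affine chart. It is \emph{strictly convex} if in addition $\partial\Omega$ contains no segment. A \emph{properly convex projective manifold} is the quotient $Y=\Omega/\Gamma$ of such a set by a discrete group of projective transformations acting freely. The Hilbert metric of $\Omega$ descends to a Finsler metric $F_\Omega$ on $Y$, whose total volume $\vol(Y,F_\Omega)$ is the \emph{Hilbert volume}. Hyperbolic manifolds are the case in which $\Omega$ is an ellipsoid.

A closed manifold with a hyperbolic metric $g_0$ may carry many other convex projective structures. The following theorem says that none of them has much less volume than $g_0$. For strictly convex $\Omega$ and $n\geq3$ it is the main theorem of Adeboye, Bray and Constantine \cite[Theorem 1.1]{ABC}.

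\begin{theorem}\label{Main}
For each $n\geq 2$ there is a constant $\mathcal D>0$ such that every closed properly convex projective $n$-manifold $Y=\Omega/\Gamma$ admitting a hyperbolic metric $g_0$ satisfies
\[ \frac{\vol(Y,F_\Omega)}{\vol(Y,g_0)}\geq \mathcal D. \]
\end{theorem}

The second result of \cite{ABC} involves the growth of balls in the universal cover.

\begin{definition}
The \emph{volume growth entropy} of a closed manifold $Y=\Omega/\Gamma$ is
\[ h(F_\Omega)=\lim_{R\to\infty}\frac1R\log\vol B(o,R), \]
where $B(o,R)$ is the Hilbert ball of radius $R$ about any point $o\in\Omega$.
\end{definition}

\begin{theorem}\label{thm:entropy}
With $Y$, $g_0$ and $\mathcal D$ as in Theorem \ref{Main},
\[ \big(4h(F_\Omega)\big)^n\,\vol(Y,F_\Omega)\geq\mathcal D\,\vol(Y,g_0). \]
In particular, along any family of properly convex projective structures on a fixed closed hyperbolic manifold, if the entropy tends to $0$ then the Hilbert volume tends to infinity.
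\end{theorem}

The last assertion contains \cite[Theorem 1.4]{ABC}.

The proof in \cite{ABC} adapts the barycenter method of Besson, Courtois and Gallot \cite{BCG}, in the Finsler form due to Boland and Newberger \cite{BN}. It uses Patterson--Sullivan measures, the regularity of $\partial\Omega$, a Jacobian estimate for the natural map, Crampon's entropy bound \cite{Cra}, and the comparison of the Hilbert and Blaschke metrics by Benoist and Hulin \cite{BH}. Bray and Constantine extended it to finite volume \cite{BC}. One can also apply the theorem of \cite{BCG}, or Gromov's main inequality \cite{Gro}, directly to the Blaschke metric, using Calabi's Ricci bound \cite{Cal}, and then return to the Hilbert metric by \cite{BH}; compare the recent work of Fox \cite[Theorem 9.6]{Fox}. That deduction is brief, but it rests on the existence and curvature theory of affine spheres and on a deep Riemannian volume inequality.

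Our proof uses none of these results. In a suitable finite cover of $Y$, take a maximal set of points at mutual Hilbert distance at least $2$. The number of points is at most a constant times the Hilbert volume, and each has boundedly many neighbors. The \emph{hyperbolic} simplices spanned by neighboring points cover the manifold, and each has volume at most $\pi$. This proves Theorem \ref{Main}. Beyond the definitions, we need only Carath\'eodory's theorem on convex cones, the mod $2$ degree, and the residual finiteness of linear groups.

The ideas have well-known sources. Bounding hyperbolic volume by a number of straight simplices is due to Gromov and Thurston \cite{Gro}, \cite[Chapter 6]{Thu}. Using the nerve of a family of balls in a finite cover of large injectivity radius is familiar from Riemannian geometry; see Guth \cite{Gut} and the introduction of \cite{BS}. Uniform bounds on the volume of Hilbert balls were found by Colbois and Vernicos \cite{CV}. Theorem \ref{thm:entropy} is a Hilbert version of an inequality of Gromov \cite{Gro}. Our proof of it combines the ball-growing procedure of graph theory \cite{Awe,LR} with a discrete form of the separating filtrations of Papasoglu \cite{Pap} and Alpert \cite{Alp}. The point of this note is that, in elementary form, these ideas suffice for both theorems.

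\begin{remark}
The constant we obtain, given in \eqref{eqn:D}, is far from optimal. In \cite{ABC} the volume bounds are deduced from an entropy rigidity theorem involving an eccentricity factor and an equality case. We neither use nor reprove that theorem.
\end{remark}

\subsection*{Outline of the paper}

Section \ref{sec:hilbert} recalls the Hilbert metric and estimates the volume of its balls. Theorem \ref{Main} is proved in Section \ref{sec:main}. Section \ref{sec:entropy}, which is not needed for Theorem \ref{Main}, proves Theorem \ref{thm:entropy}.

\section{Hilbert Geometry}\label{sec:hilbert}

\subsection{The metric and the volume}

Work in an affine chart in which $\Omega$ is bounded. If the line through distinct points $x,y\in\Omega$ meets $\partial\Omega$ at $p$ and $q$, in the order $p,x,y,q$, then the \emph{Hilbert distance} is
\begin{equation}\label{eqn:d}
 d(x,y)=\frac12\log\left(\frac{\|y-p\|}{\|x-p\|}\cdot\frac{\|x-q\|}{\|y-q\|}\right).
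\end{equation}
This is a proper metric on $\Omega$. It equals the length of the segment from $x$ to $y$ for the Finsler structure $F_\Omega$, whose norm at $y$ is
\[ F_y(v)=\frac12\left(\frac1{t^+}+\frac1{t^-}\right),\qquad t^\pm=\sup\{t: y\pm tv\in\Omega\}. \]
Let $D_y\subset\R^n$ be the open unit ball of $F_y$, let $|D_y|$ be its Lebesgue measure, and let $\omega_n$ be the measure of the Euclidean unit ball. \emph{Hilbert volume} is the measure $\vol$ on $\Omega$ with density $\omega_n/|D_y|$. Both $d$ and $\vol$ are projectively invariant. We write $B(x,r)$ for the open ball of $d$.

\subsection{Volumes of balls}

\begin{lemma}[compare \cite{CV}]\label{lem:balls}
For every $x\in\Omega$ and $r>0$,
\[ \omega_nr^ne^{-4nr}\leq\vol B(x,r)\leq\omega_nr^ne^{4nr}. \]
\end{lemma}

\begin{proof}
Let $0<d(x,y)\leq r$ and put $\lambda=\|y-q\|/\|x-q\|<1$, with $q$ as in \eqref{eqn:d}. Both factors in \eqref{eqn:d} exceed $1$, so $\lambda\geq e^{-2r}$. The homothety with center $q$ and ratio $\lambda$ sends $x$ to $y$ and, by convexity, sends $\Omega$ into itself. Hence $F_y\leq\lambda^{-1}F_x$. Exchanging $x$ and $y$, we obtain
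\begin{equation}\label{eqn:norms}
 e^{-2r}F_x\leq F_y\leq e^{2r}F_x \qquad\text{whenever } d(x,y)\leq r.
\end{equation}
If $d(x,y)=r$, integrating \eqref{eqn:norms} along the segment from $x$ to $y$ shows that $F_x(y-x)$ lies between $re^{-2r}$ and $re^{2r}$. As $d(x,\cdot)$ increases from $0$ to $\infty$ along each ray from $x$ to $\partial\Omega$, it follows that
\[ x+re^{-2r}D_x\subset B(x,r)\subset x+re^{2r}D_x. \]
By \eqref{eqn:norms} again, the density of $\vol$ on $B(x,r)$ is within a factor $e^{2nr}$ of $\omega_n/|D_x|$. The lemma follows.
\end{proof}

Set $a=\omega_ne^{-4n}$ and $m=5^ne^{24n}$, so that $\vol B(x,1)\geq a$ and $\vol B(x,5)\leq ma$ for all $x$. Call $S\subset\Omega$ \emph{separated} if its points are at mutual distance at least $2$. The unit balls about the points of such a set are disjoint, so
\begin{equation}\label{eqn:packing}
 \big|\{z\in S: d(x,z)\leq R\}\big|\leq\frac{\vol B(x,R+1)}{a}.
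\end{equation}
In particular, at most $m$ points of $S$ lie within distance $4$ of any given point.

\section{Proof of Theorem \ref{Main}}\label{sec:main}

Write $(Y,g_0)$ as $X=\hyp^n/\Gamma$, and lift the identification of $Y$ with $X$ to a $\Gamma$-equivariant homeomorphism $f:\Omega\to\hyp^n$. We take for $\hyp^n$ the upper hyperboloid in $\R^{n,1}$, on which $\Gamma$ acts linearly. For a future timelike vector $v$, let $[v]$ denote its positive multiple lying on $\hyp^n$.

\subsection{Hyperbolic simplices}

The \emph{simplex} with vertices $p_0,\dots,p_n\in\hyp^n$ is their convex hull, that is, the set of points $[\sum t_ip_i]$ with $t_i\geq0$ not all zero. We allow degenerate simplices, which have volume zero. The following fact is classical \cite[Chapter 6]{Thu}, and we recall the proof.

\begin{lemma}\label{lem:simplex}
Every simplex in $\hyp^n$, $n\geq2$, has volume at most $\pi$.
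\end{lemma}

\begin{proof}
Assume the simplex is nondegenerate, and enlarge it by moving $p_0$ to the ideal endpoint of the ray from $p_1$ through $p_0$. In the upper half-space model, place this endpoint at $\infty$ and the opposite face on the unit hemisphere. That face projects vertically to a Euclidean simplex $\tau$ in the unit ball of $\R^{n-1}$, and the enlarged simplex has volume
\[ \int_\tau\int_{\sqrt{1-\|z\|^2}}^\infty\frac{dt}{t^n}\,dz=\frac1{n-1}\int_\tau\frac{dz}{(1-\|z\|^2)^{(n-1)/2}}. \]
For $n=2$ this is at most $\pi$. For $n\geq3$ it is at most $\int_\tau(1-\|z\|^2)^{-n/2}dz$, the volume of $\tau$ as a simplex in the Klein model of $\hyp^{n-1}$. The lemma follows by induction.
\end{proof}

\subsection{A net in a finite cover}\label{sec:net}

Passing to a finite cover multiplies both volumes by the degree and leaves $\Omega$ unchanged. So, for any prescribed $L\geq2$, we claim that we may assume
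\begin{equation}\label{eqn:L}
 d(y,\gamma y)>L\qquad\text{for all } y\in\Omega \text{ and all } \gamma\in\Gamma\setminus\{1\}.
\end{equation}
Indeed, choose a compact set $K$ with $\Gamma K=\Omega$. Only finitely many $\gamma\neq1$ move some point of $K$ by at most $L$. By Mal'cev's theorem \cite{Mal}, a finitely generated group of real matrices is residually finite, so some normal subgroup of finite index in $\Gamma$ contains none of these elements. Its nontrivial elements move every point of $K$ by more than $L$, and by normality the same holds at every point of $\Omega$. We replace $\Gamma$ by this subgroup.

For a $\Gamma$-invariant set $S\subset\Omega$, let $\#S$ be the number of its orbits. If $S$ is separated, the unit balls about its points project to $\#S$ disjoint embedded balls in $Y$. Therefore
\begin{equation}\label{eqn:count}
 a\cdot\#S\leq\vol(Y,F_\Omega).
\end{equation}
Fix an invariant separated set $S$ with $\#S$ as large as possible. Every $y\in\Omega$ is at distance less than $2$ from some point of $S$, since otherwise \eqref{eqn:L} would allow us to add the orbit of $y$.

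\subsection{Covering by simplices}

A \emph{cluster} is a tuple $(x_0,\dots,x_n)$ of points of $S$, with repetitions allowed, whose mutual distances are less than $4$. By \eqref{eqn:packing}, at most $m^n$ clusters have a given first entry.

\begin{lemma}\label{lem:cover}
Let $p:S\to\hyp^n$ be any $\Gamma$-equivariant map. As $(x_0,\dots,x_n)$ ranges over all clusters, the simplices with vertices $p(x_0),\dots,p(x_n)$ cover $\hyp^n$.
\end{lemma}

\begin{proof}
Define $\Phi:\Omega\to\hyp^n$ by
\[ \Phi(y)=\Big[\sum_{x\in S}\max\{2-d(x,y),0\}\,p(x)\Big]. \]
The sum is locally finite and always has a nonzero term, so $\Phi$ is well defined, continuous and equivariant. The maps $[(1-t)f+t\Phi]$ form an equivariant homotopy from $f$ to $\Phi$. Thus the induced map of closed manifolds $Y\to X$ is homotopic to a homeomorphism. It has degree one mod $2$ and is therefore onto. By equivariance $\Phi$ is onto.

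The points $x$ contributing to $\Phi(y)$ lie in $B(y,2)$, so their mutual distances are less than $4$. By Carath\'eodory's theorem, a nonnegative combination of vectors in $\R^{n+1}$ is a nonnegative combination of at most $n+1$ of them. Hence $\Phi(y)$ lies in the simplex of some cluster.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Take $L=2$ and apply Lemma \ref{lem:cover} with $p=f|_S$. There are at most $m^n\#S$ clusters up to the action of $\Gamma$, so $X$ is covered by the projections of that many simplices. By Lemma \ref{lem:simplex} and \eqref{eqn:count},
\[ \vol(Y,g_0)\leq\pi m^n\,\#S\leq\frac{\pi m^n}{a}\vol(Y,F_\Omega). \]
The theorem holds with
\begin{equation}\label{eqn:D}
 \mathcal D=\frac{a}{\pi m^n}=\frac{\omega_ne^{-4n}}{\pi\,(5e^{24})^{n^2}}.\qedhere
\end{equation}
\end{proof}

\section{Proof of Theorem \ref{thm:entropy}}\label{sec:entropy}

When the entropy is small, the map $p$ in Lemma \ref{lem:cover} can be chosen so that most of the simplices are degenerate.

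Fix $s>h(F_\Omega)$. If $\delta$ is the diameter of $Y$, every ball $B(x,R)$ has a $\Gamma$-translate inside $B(o,R+\delta)$. Hence there is an integer $k\geq1$ such that
\begin{equation}\label{eqn:growth}
 \vol B(x,4k+1)<a\,e^{4sk}\qquad\text{for all } x\in\Omega.
\end{equation}
This is a statement about $\Omega$ alone, so it persists in finite covers. We now assume \eqref{eqn:L} with $L=8k$ and choose $S$ as in Section \ref{sec:net}.

\begin{lemma}\label{lem:carve}
For every invariant set $T\subset S$ there are an invariant set $T'\subset T$ with $\#T'\leq4s\,\#T$ and an equivariant map $c:T\setminus T'\to S$ that takes the same value at any two points of $T\setminus T'$ at distance less than $4$.
\end{lemma}

\begin{proof}
We induct on $\#T$, the empty case being trivial. Choose $x\in T$ and put $A_j=\{z\in T:d(x,z)\leq4j\}$. Then $|A_0|=1$, while $|A_k|<e^{4sk}$ by \eqref{eqn:packing} and \eqref{eqn:growth}. So $|A_{j+1}|<e^{4s}|A_j|$ for some $0\leq j<k$, and for this $j$
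\[ |A_{j+1}\setminus A_j|\leq(1-e^{-4s})|A_{j+1}|\leq4s|A_{j+1}|. \]
The set $A_{j+1}$ has diameter at most $8k$, so its translates are pairwise disjoint by \eqref{eqn:L}. Apply the inductive hypothesis to $U=T\setminus\Gamma A_{j+1}$, obtaining $U'$ and a map $c$ on $U\setminus U'$. Let
\[ T'=U'\cup\Gamma(A_{j+1}\setminus A_j), \]
and extend $c$ by giving it the value $\gamma x$ on $\gamma A_j$, for each $\gamma\in\Gamma$. Then $\#T'\leq4s\,\#U+4s|A_{j+1}|=4s\,\#T$.

A point of $T$ within distance $4$ of $\gamma A_j$ lies in $\gamma A_{j+1}$, hence in $\gamma A_j$ or in $T'$. So two points of $T\setminus T'$ at distance less than $4$ lie either in the same set $\gamma A_j$ or both in $U\setminus U'$. In each case $c$ agrees on them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
Apply Lemma \ref{lem:carve} $n$ times, setting $S_0=S$ and $S_{i+1}=S_i'$. Then $\#S_n\leq(4s)^n\#S$. The maps $c$ on the $n$ layers $S_i\setminus S_{i+1}$, together with the inclusion of $S_n$, define an equivariant map $c:S\to S$. Use Lemma \ref{lem:cover} with $p=f\circ c$.

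If a cluster has no entry in $S_n$, then two of its $n+1$ entries lie in the same layer. They have the same image under $p$, so the simplex has volume zero. Up to reordering and the action of $\Gamma$, there are at most $m^n\#S_n$ other clusters. By Lemma \ref{lem:simplex} and \eqref{eqn:count},
\[ \vol(Y,g_0)\leq\pi m^n(4s)^n\,\#S\leq\frac{(4s)^n}{\mathcal D}\vol(Y,F_\Omega). \]
The inequality between the outer terms is unaffected by finite covers, so it holds for the original manifold and every $s>h(F_\Omega)$. Letting $s\to h(F_\Omega)$ proves the first assertion. The second follows by keeping $g_0$ fixed along the family.
\end{proof}

\end{document}
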